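\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{thmi}{Theorem}
\newtheorem*{ques}{Question}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\WW}{\mathbb W}
\newcommand{\Zb}{\breve{\mathbf Z}_p}
\newcommand{\Qb}{\breve{\mathbf Q}_p}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ocal}{\mathcal O}
\newcommand{\afr}{\mathfrak a}
\newcommand{\bfr}{\mathfrak b}
\newcommand{\gfr}{\mathfrak g}
\newcommand{\hfr}{\mathfrak h}
\newcommand{\pfr}{\mathfrak p}
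\newcommand{\rfr}{\mathfrak r}
\newcommand{\Zip}{\text{-{\tt Zip}}}
\DeclareMathOperator{\Disp}{Disp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\title[Discrete fibers]{Discrete fibers for $G$-zips and truncated displays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldring and Koskivirta showed that a morphism of zip data with central kernel induces a map of stacks of $G$-zips with topologically discrete fibers. We prove that the fibers are also reduced, for all morphisms of cocharacter data and, if $p>2$, for all morphisms of zip data. We then consider truncated displays of any level $m$, the case of zips being $m=1$. Let $f:G\to H$ be a homomorphism of reductive $\ZZ_p$-groups, with $p$ good for $H$. The discrete fiber theorem holds at all levels, for $f$ and its unramified Weil restrictions, if and only if $\Lie G\to\Lie G^{\rm ad}$ extends equivariantly to $\Lie H$. When it holds, it holds scheme-theoretically; when it fails, some fiber is infinite. For minuscule representations we determine all the exceptional primes.
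\end{abstract}

\maketitle

\section*{Introduction}
This paper is about the discrete fiber theorem of Goldring--Koskivirta \cite[Th.~2]{GK}. If $f:\Zcal_1\to\Zcal_2$ is a morphism of zip data with central kernel, that theorem says that
$$\tilde f:G_1\Zip^{\Zcal_1}\longrightarrow G_2\Zip^{\Zcal_2}$$
has discrete fibers on topological spaces. For example, the Ekedahl--Oort strata of a Shimura variety of Hodge type are open and closed in the loci where the $p$-torsion of the abelian scheme is constant. We take up three problems that it leaves open:
\begin{enumerate}
\item The scheme structure of the fibers.
\item The passage from $p$-torsion to $p^m$-torsion, that is, from zips to truncated displays.
\item The list of primes for which this passage is possible, for the representations that occur in Hodge type.
\end{enumerate}

We call $\tilde f$ \emph{clean} if the scheme-theoretic preimage of each stratum is a disjoint union of strata, each of them an open substack (\S\ref{sec-strata}). A clean morphism has discrete fibers, and the preimages of strata are moreover smooth.

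\subsection*{Scheme-theoretic fibers}
Our first result sharpens the conclusion of \cite[Th.~2]{GK} and gives the exact condition on the kernel. Write $\Zcal_i=(G_i,P_i,L_i,Q_i,M_i,\varphi)$.

\begin{thmi}[Th.~\ref{th-one}]\label{thi-one}
Let $f:\Zcal_1\to\Zcal_2$ be any morphism of zip data.
\begin{enumerate}
\item Assume that $p>2$, or that $f$ comes from a morphism of cocharacter data. Then $\tilde f$ is clean if and only if $\Ker(df)\subset\Lie P_1$.
\item In all cases, $\tilde f$ has discrete fibers if and only if $\Ker(f)(k)\subset P_1(k)$.
\end{enumerate}
\end{thmi}

Both conditions hold for central kernels. The assumption in (1) is needed (Example~\ref{ex-nonreduced}). Part (2) is a short consequence of \cite{GK}. The proof of (1) is independent of the discrete fiber theorem and uses no Hasse invariants. We express the tangent space of a stratum by means of its canonical parabolic (for which see \cite{Kos}), and compare tangent spaces as Richardson did for conjugacy classes \cite{Ri}. For certain orthogonal and unitary embeddings, the map on sets of strata is studied by Yan--Zhang \cite{YZ}.

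\subsection*{Higher truncation level}
Let $G$ be a reductive $\ZZ_p$-group and $\mu$ a cocharacter. Lau \cite{La1} defined a stack $\Disp_m^{G,\mu}$ of truncated displays of level $m$, which is the stack of $G$-zips for $m=1$. Its strata generalize the level $m$ strata of Vasiu \cite{Va}. For $m\geq2$ they are in general infinite in number. A homomorphism $f:G\to H$ induces
$$\tilde f_m:\Disp_m^{G,\mu}\longrightarrow\Disp_m^{H,f\circ\mu}.$$
Besides $m=1$, discreteness is known at infinite level in Hodge type: a central leaf is open and closed in the locus where the $p$-divisible group is constant (see \cite{SZ}). This suggests:

\begin{ques}
For which $f$ does the discrete fiber theorem hold at every level?
\end{ques}

Say that $f$ is \emph{split} if there is a $G$-equivariant linear map $\lambda:\Lie H\to\Lie G^{\rm ad}$ such that $\lambda\circ df$ is the natural map. This is an integral variant of Richardson's reductive pairs. For $d\geq1$, put $G_d=\Res_{\ZZ_{p^d}/\ZZ_p}(G_{\ZZ_{p^d}})$, and let $f_d:G_d\to H_d$ be the induced map.

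\begin{thmi}[Ths.~\ref{th-suff}, \ref{th-nec}]\label{thi-main}
Let $f:G\to H$ be a homomorphism of reductive $\ZZ_p$-groups. Assume that $p$ is good for $H$; this is no restriction if $H=GL(V)$. The following are equivalent, where $d,m$ run through all positive integers and $\mu$ through all cocharacters of $G_d$:
\begin{enumerate}
\item $f$ is split.
\item All the morphisms $\Disp_m^{G_d,\mu}\to\Disp_m^{H_d,f_d\circ\mu}$ are clean.
\item All of them have discrete fibers.
\item All of them have finite fibers.
\end{enumerate}
The implication $(4)\Rightarrow(1)$ holds for every $p$ and $H$.
\end{thmi}

Level one is the only level at which a central kernel suffices. For every $p$ and every $m\geq2$, the tensor product $SL_p\times SL_2\to GL_{2p}$ gives an infinite fiber (Example~\ref{ex-tensor}). The hypothesis on $p$ cannot be dropped from Th.~\ref{thi-main}: for $p=2$ the embedding $Sp_4\times Sp_2\subset Sp_6$ is split, and gives an infinite fiber too (Example~\ref{ex-bad}). When $p$ is bad for $H$ we have a sufficient condition (Lemma~\ref{lem-slice}) but no exact criterion. Nor does the theorem decide a single prescribed triple $(d,\mu,m)$ when $f$ is not split.

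The proof of $(1)\Rightarrow(2)$ uses equivariant slices, in the spirit of \cite{BR}. Cayley transforms play a related role in the work of Gabber--Vasiu on automorphism groups at level $m$ \cite{GV}. For $(4)\Rightarrow(1)$, Kostant's results on the nilpotent cone \cite{Ko} turn the absence of a splitting into a relation among finitely many lattices. From a closed path through these lattices we build a family of displays that varies for $G$ and is constant for $H$.

\subsection*{Minuscule representations and Shimura varieties}
The representations attached to Shimura data of Hodge type are minuscule. For them, splitting is a numerical condition.

\begin{thmi}[Th.~\ref{th-minuscule}, Cor.~\ref{cor-h}]
Let $r:G\to GL(V)$ be a minuscule representation with central kernel.
\begin{enumerate}
\item The conditions of Th.~\ref{thi-main} hold if and only if $p$ is good for $G$ and, for each simple factor of $G^{\rm ad}$, some irreducible constituent of $V$ has Dynkin index prime to $p$ on that factor.
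\item They hold if $p>h$, where $h\geq 2$ bounds the Coxeter numbers of the simple factors. For every $h$ this bound is optimal, even among cocharacters whose only weights on $V$ are $0$ and $1$.
\end{enumerate}
\end{thmi}

For a Hodge-type Shimura variety and $p>2$, it follows that the scheme-theoretic loci where the underlying truncated display is constant are smooth, and are disjoint unions of level $m$ strata. This is always so for $m=1$, and is so for all $m$ if $p>h$ or in the PEL and GSpin cases (Cor.~\ref{cor-shimura}).

\subsection*{Outline}
\S1 recalls zips and displays. Th.~\ref{thi-one} is proved in \S2. In \S3 we show that split morphisms are clean at all levels. The converse and the counter-examples are in \S4. Minuscule representations and Shimura varieties are treated in \S5.

\section{Review of $G$-zips and truncated displays}
Let $k$ be an algebraic closure of $\FF_p$. Reductive groups are connected. For a cocharacter $\nu$, let $P(\nu)$ be the parabolic whose Lie algebra is the sum of the non-negative weight spaces, $L(\nu)$ the centralizer of $\nu$, and $U(\nu)=R_uP(\nu)$. Given a split maximal torus, we write $u_\alpha$ for the root homomorphisms of a Chevalley system and $X_\alpha$ for the root vectors, with $[X_\alpha,X_{-\alpha}]=H_\alpha$. The prime $p$ is \emph{good} for a group if it divides no coefficient of the highest root of any simple factor.

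\subsection{Strata and fibers}\label{sec-strata}
Let a smooth $k$-group $E$ act on a variety $X$. A \emph{stratum} of $[E\backslash X]$ is a substack $[E\backslash O]$, where $O$ is the orbit of a $k$-point with its reduced structure. Let $f:X\to X'$ be equivariant for a homomorphism $E\to E'$, and let $\tilde f$ be the induced map of stacks. We say that $\tilde f$
\begin{itemize}
\item has \emph{finite fibers} if $f^{-1}(O')$ contains finitely many orbits, for every orbit $O'\subset X'$;
\item has \emph{discrete fibers} if each of these orbits is an open subset of $f^{-1}(O')$;
\item is \emph{clean} if each of them is an open subscheme of $X\times_{X'}O'$.
\end{itemize}
Each property implies the one before it.

\subsection{Zip data}\label{sec-zip}
We follow \cite[\S1]{GK}. A zip datum $\Zcal=(G,P,L,Q,M,\varphi)$ consists of a reductive $\FF_p$-group $G$, a positive power $\varphi$ of its Frobenius, and parabolics $P,Q\subset G_k$ with Levi subgroups $L$ and $M=\varphi(L)$. A morphism is an $\FF_p$-homomorphism that maps each of $P,L,R_uP,Q,M,R_uQ$ into its counterpart, the power of Frobenius being the same on both sides. A cocharacter $\mu$ gives the datum with $P=P(-\mu)$, $L=L(\mu)$ and $Q=\varphi(P(\mu))$.

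Denote Levi projections by a bar. The group $E=\{(a,b)\in P\times Q:\varphi(\bar a)=\bar b\}$ acts on $G_k$ by $x\mapsto axb^{-1}$, and $G\Zip^\Zcal=[E\backslash G_k]$.

Conjugating $(P,L)$ by $g\in G(k)$ and $(Q,M)$ by $\varphi(g)$ gives an isomorphic action, through $x\mapsto gx\varphi(g)^{-1}$. After such a change there is a \emph{frame}: a Borel pair $(B,T)$ over $\FF_p$ and an element $z$ of the Weyl group $W$, with $T\subset L$, $B\subset P$ and ${}^zB=\varphi(B\cap L)R_uQ$. Let ${}^IW$ be the set of $w\in W$ with $L\cap{}^wB=L\cap B$.

\begin{theorem}[{\cite[Ths.~1.3, 1.5]{PWZ}}]\label{th-PWZ}
The elements $\dot w\dot z^{-1}$ with $w\in{}^IW$ represent the $E$-orbits. The orbit of $\dot w\dot z^{-1}$ contains $B\dot wB\dot z^{-1}$ and has dimension $\dim P+\ell(w)$.
\end{theorem}

\subsection{Truncated displays}\label{sec-disp}
Let $\Zb$ be the ring of Witt vectors of $k$ and $\Qb=\Zb[1/p]$. For a $k$-algebra $R$, let $\WW_m(R)$ be the Witt vectors of length $m$, with Frobenius $F$ and Verschiebung $v$. Put $\WW_m=\WW_m(k)$.

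The truncated Witt frame \cite[\S2.1]{La1} is the graded $\Zb$-algebra $S(R)=\bigoplus_{i\in\ZZ}S_i$ with $S_{\leq0}=\WW_m(R)[t]$, $\deg t=-1$, and with $S_i=\{[a]_i:a\in\WW_m(R)\}$ a copy of $\WW_m(R)$ for $i\geq1$. The products are
$$a[b]_i=[F(a)b]_i,\qquad [a]_i[b]_j=[ab]_{i+j},\qquad t[a]_{i+1}=[pa]_i,\qquad t[a]_1=v(a).$$
There are ring homomorphisms $\tau,\sigma:S(R)\to\WW_m(R)$, given by
$$\tau(at^j)=a,\quad \tau([a]_i)=p^{i-1}v(a),\qquad \sigma(at^j)=p^jF(a),\quad \sigma([a]_i)=a.$$

Let $G$ be a reductive $\ZZ_p$-group and $\mu$ a cocharacter of $G_{\Zb}$. Conjugation by $\mu$ grades the coordinate ring of $G_{\Zb}$. Let $E_G(R)\subset G(S(R))$ be the group of points given by graded homomorphisms. We choose the sign so that the graded points of a root group are $u_\alpha(S_{\langle\alpha,\mu\rangle})$. The group $E_G(R)$ acts on $G(\WW_m(R))$ by
$$e\cdot x=\tau(e)\,x\,\sigma(e)^{-1},$$
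and $\Disp_m^{G,\mu}$ is the quotient stack \cite[\S5.3]{La1}. It is functorial in $(G,\mu)$. For $m=1$ it is the stack of zips attached to $(G_{\FF_p},\mu)$.

Every $e\in E_G(R)$ is uniquely a product, in a fixed order of the roots,
\begin{equation}\label{eq-cell}
e=\prod_{\langle\alpha,\mu\rangle>0}u_\alpha(s_\alpha)\cdot l\cdot\prod_{\langle\alpha,\mu\rangle<0}u_\alpha(s_\alpha),\qquad s_\alpha\in S_{\langle\alpha,\mu\rangle},\quad l\in L(\mu)(\WW_m(R)).
\end{equation}
Indeed, the big cell $U(\mu)L(\mu)U(-\mu)$ is the non-vanishing locus of a function $\delta$ of degree $0$. Modulo the ideal generated by the $S_i$ with $i\neq0$, the point $e$ lies in $L(\mu)(R)$. Hence $\delta(e)\in\WW_m(R)$ is a unit. In particular $E_G$ is a smooth $k$-group.

\subsection{Points and Weil restriction}
For a cocharacter $\nu$ of $G_{\Zb}$, write $p^\nu=\nu(p)$. Let $\Rcal(\nu)\subset G(\WW_m)^2$ be the set of pairs
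\begin{equation}\label{eq-rel}
\begin{aligned}
a&=\prod_{\langle\alpha,\nu\rangle<0}u_\alpha(p^{-\langle\alpha,\nu\rangle}s_\alpha)\cdot l\cdot\prod_{\langle\alpha,\nu\rangle>0}u_\alpha(s_\alpha),\\
a'&=\prod_{\langle\alpha,\nu\rangle<0}u_\alpha(s_\alpha)\cdot l\cdot\prod_{\langle\alpha,\nu\rangle>0}u_\alpha(p^{\langle\alpha,\nu\rangle}s_\alpha),
\end{aligned}
\end{equation}
with $s_\alpha\in\WW_m$ and $l\in L(\nu)(\WW_m)$. Any such pair lifts to a pair $(\tilde a,p^\nu\tilde ap^{-\nu})$ in $G(\Zb)^2$. By \eqref{eq-cell}, for $\mu=-\nu$ the pairs $(\tau(e),\sigma(e))$ with $e\in E_G(k)$ are exactly the pairs $(a,F(a'))$.

\begin{lemma}\label{lem-chain}
Let $\nu_1,\dots,\nu_d$ be cocharacters of $G_{\Zb}$. There are a cocharacter $\mu$ of $G_d$, whose $j$th component is a Galois conjugate of $-\nu_j$, and an identification $G_d(\WW_m)=G(\WW_m)^d$, both functorial, with the following property. Two tuples $(x_j)$ and $(y_j)$ lie in the same stratum of $\Disp_m^{G_d,\mu}$ if and only if there are $(a_j,a_j')\in\Rcal(\nu_j)$ with
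\begin{equation}\label{eq-chain}
a_j=y_j\,a'_{j-1}\,x_j^{-1}\quad(1\leq j\leq d),\qquad\text{where }a_0':=F^d(a_d').
\end{equation}
\end{lemma}

\begin{proof}
Number the embeddings $\ZZ_{p^d}\to\Zb$ so that Frobenius acts on $G_d(\WW_m)=G(\WW_m)^d$ by $(g_j)\mapsto(F(g_{j-1}))$. After applying $F^{-j}$ to the $j$th coordinate, it acts by $(g_1,\dots,g_d)\mapsto(F^d(g_d),g_1,\dots,g_{d-1})$. Take $\mu=(-{}^{F^j}\nu_j)_j$.
\end{proof}

\section{Functoriality at level one}

\subsection{Tangent spaces of zip strata}
Let $\Zcal$ be a zip datum and $x\in G(k)$. Define parabolics of $G_k$ by
\begin{equation}\label{eq-Pi}
\Pi_0={}^xQ,\qquad \Pi_{i+1}={}^x\big(\varphi(\overline{P\cap\Pi_i})\,R_uQ\big).
\end{equation}
Recall that $\overline{P\cap\Pi_i}$ is a parabolic of $L$ with unipotent radical $\overline{P\cap R_u\Pi_i}$. So the $R_u\Pi_i$ obey the same recursion, starting from ${}^xR_uQ$. The sequence $\Pi_i$ decreases; let $\Pi_x$ be its eventual value. For a morphism $f$ of zip data, induction gives
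\begin{equation}\label{eq-Pifunct}
f(\Pi_x)\subset\Pi_{f(x)},\qquad f(R_u\Pi_x)\subset R_u\Pi_{f(x)}.
\end{equation}
We identify $T_xG_k$ with $\Lie G_k$ by right translation.

\begin{proposition}\label{prop-tangent}
The tangent space at $x$ of the orbit $O=E\cdot x$ is $\Lie P+\Lie\Pi_x$.
\end{proposition}

\begin{proof}
For $(a,b)\in E$ one has $\Pi_{axb^{-1}}={}^a\Pi_x$, and the construction is likewise compatible with conjugation of $\Zcal$. So we may fix a frame and take $x=\dot w\dot z^{-1}$ with $w\in{}^IW$.

As $d\varphi=0$, the Lie algebra of $E$ contains $\Lie P\times0$. Hence $\Lie P\subset T_xO$. By Th.~\ref{th-PWZ} we have $({}^wB)x\subset O$, so $\Lie{}^wB\subset T_xO$. The group ${}^wB$ has $\ell(w)$ roots outside $B$, and none of them is a root of $L$. Counting dimensions gives $T_xO=\Lie P+\Lie{}^wB$.

We have ${}^wB\subset\Pi_0$. If ${}^wB\subset\Pi_i$, then $\overline{P\cap\Pi_i}=L\cap\Pi_i$ contains $L\cap B$, so $\Pi_{i+1}\supset{}^{xz}B={}^wB$. Therefore $R_u\Pi_x\subset{}^wB\subset\Pi_x$. Let $L_x$ be the Levi subgroup of $\Pi_x$ containing $T$. By \eqref{eq-Pi}, $L_x={}^x\varphi(L\cap L_x)$, and comparing dimensions gives $L_x\subset L$. Thus $\Lie P+\Lie\Pi_x=\Lie P+\Lie{}^wB$.
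\end{proof}

\subsection{The scheme-theoretic discrete fiber theorem}

\begin{theorem}\label{th-one}
Let $f:\Zcal_1\to\Zcal_2$ be a morphism of zip data.
\begin{enumerate}
\item If $p>2$, or if $f$ comes from a morphism of cocharacter data, then $\tilde f$ is clean if and only if $\Ker(df)\subset\Lie P_1$.
\item The map $\tilde f$ has discrete fibers if and only if $\Ker(f)(k)\subset P_1(k)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Conjugating the two data by some $g$ and by $f(g)$, we may assume that $\Zcal_1$ has a frame $(B,T,z)$. Let $x=\dot w\dot z^{-1}$ with $w\in{}^IW$. Let $O_1$ and $O_2$ be the orbits of $x$ and $f(x)$, and let $Y=f^{-1}(O_2)$ as a scheme. Put $\pfr_i=\Lie P_i$, $\rfr_1=\Lie\Pi_x$ and $\rfr_2=\Lie\Pi_{f(x)}$.

(1) Since $O_1$ is smooth and homogeneous, it is an open subscheme of $Y$ if and only if $T_xY=T_xO_1$. By Prop.~\ref{prop-tangent}, this means
\begin{equation}\label{eq-goal}
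df^{-1}(\pfr_2+\rfr_2)=\pfr_1+\rfr_1.
\end{equation}
For $w=1$ the right side is $\pfr_1$, so the condition on $\Ker(df)$ is necessary.

Assume the condition, and suppose that \eqref{eq-goal} fails. Both sides are $T$-stable and contain $\Lie T$. So there is a root $\alpha$, belonging neither to $P_1$ nor to $\Pi_x$, with $0\neq df(X_\alpha)\in\pfr_2+\rfr_2$.

Suppose $p>2$. The root $-\alpha$ belongs to both $R_uP_1$ and $R_u\Pi_x$. By \eqref{eq-Pifunct}, $df(X_{-\alpha})$ lies in both $\Lie R_uP_2$ and $\Lie R_u\Pi_{f(x)}$. These are ideals of $\pfr_2$ and $\rfr_2$ respectively, so
$$df(H_\alpha)=[df(X_\alpha),df(X_{-\alpha})]\in\Lie R_uP_2+\Lie R_u\Pi_{f(x)}.$$
Choose a maximal torus $T_2$ of $G_{2,k}$ with $f(T)\subset T_2\subset P_2\cap\Pi_{f(x)}$. The right side is a sum of root spaces for $T_2$, whereas $df(H_\alpha)\in\Lie T_2$. Hence $df(H_\alpha)=0$. Then $2\,df(X_\alpha)=df([H_\alpha,X_\alpha])=0$, a contradiction.

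Suppose instead that the data come from $\mu$ and $f\circ\mu$. The cocharacter $\mu$ factors through $T$, and $\psi=\mathrm{int}(x)\circ\varphi$ preserves $T$. We have $\Pi_0=P(\psi\circ\mu)$. If $\Pi_i=P(\nu)$ with $\nu\in X_*(T)$, then $\Pi_{i+1}=P(\psi\circ(N\mu+\nu))$ for all large $N$. The same formulas, composed with $f$, hold in $G_2$. So there is $\nu\in X_*(T)$ with $\Pi_x=P(\nu)$ and $\Pi_{f(x)}=P(f\circ\nu)$. Our root satisfies $\langle\alpha,\mu\rangle>0$ and $\langle\alpha,\nu\rangle<0$. Hence $\alpha$ is a weight of $T$ neither in $\pfr_2$ nor in $\rfr_2$, again a contradiction.

(2) Let $K$ be the reduced kernel of $f$. As it is normal, $K=K^\circ C$ for a finite set $C$ of central elements. If $\tilde f$ has discrete fibers, then $K^\circ x$ is contained in $O_1$ near $x$. For $w=1$ this gives $\Lie K^\circ\subset\pfr_1$. Since $K^\circ$ is generated by root groups and a subtorus of $T$, we get $K\subset P_1$.

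Conversely, let $K\subset P_1$. By normality $K\subset L_1$. The images under $f$ form a zip datum on $f(G_1)$, and its inclusion in $\Zcal_2$ has discrete fibers by \cite[Th.~2]{GK}. So we may replace $\Zcal_2$ by this datum. Then $E_1(k)\to E_2(k)$ is onto, and $Y(k)=KO_1$. By Lang's theorem, $a\mapsto a\,x\varphi(a)^{-1}x^{-1}$ maps $K^\circ$ onto itself, so $K^\circ O_1=O_1$. Thus $Y(k)=CO_1$ is a finite union of orbits of the same dimension, and each of them is open in it.
\end{proof}

\begin{example}\label{ex-nonreduced}
Let $p=2$, and let $f:SL_2\to GL(\mathfrak{sl}_2)$ be the adjoint representation. Its kernel is central. Take for $P_1=Q_1$ the upper Borel subgroup, and for $P_2=Q_2$ the stabilizer of the flag $\langle H_\alpha\rangle\subset\langle H_\alpha,X_\alpha\rangle$, with the diagonal tori as Levi subgroups. Then $f$ is a morphism of zip data, and the orbit of $1$ in $G_i$ is $P_i$. As $\mathrm{ad}(X_{-\alpha})$ preserves the flag, $f^{-1}(P_2)$ is not reduced.
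\end{example}

\section{Split morphisms}
From now on $G$ and $H$ are reductive over $\ZZ_p$, and $(B,T)$ is a Borel pair of $G$ over $\ZZ_p$. Put $A=G^{\rm ad}$. Let $\gfr,\hfr,\afr,\bfr$ be the Lie algebras and $\pr:\gfr\to\afr$ the natural map. Representations are finite free modules, and a subscript $\QQ$ means that $p$ is inverted.

\subsection{Linear algebra}

\begin{definition}
A homomorphism $f:G\to H$ is \underline{split} if there is a $G$-equivariant linear map $\lambda:\hfr\to\afr$ with $\lambda\circ df=\pr$.
\end{definition}

The condition says that $\pr$ is in the image of $\Hom_G(\hfr,\afr)\to\Hom_G(\gfr,\afr)$. By faithful flatness it can be checked over $\ZZ_{p^d}$ or $\Zb$. In particular, if $f$ is split then so is every $f_d$.

\begin{lemma}\label{lem-integral}
Let $V$ be a representation of $G_{\Zb}$ and $\lambda:V_\QQ\to\afr\otimes\Qb$ an equivariant map. If $\lambda$ is integral on the weight space $V_{-\alpha}$ for every simple root $\alpha$, then it is integral on $V$.
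\end{lemma}

\begin{proof}
By the action of the normalizer of $T$, it is integral on $V_\alpha$ for every root $\alpha$. It vanishes on the other non-zero weights. For $y\in V_0$, the element $[X_\alpha,\lambda(y)]=\lambda(X_\alpha y)$ is integral. So all roots take integral values on $\lambda(y)$. As $A$ is adjoint, $\lambda(y)$ is integral.
\end{proof}

\begin{lemma}\label{lem-summand}
Let $r:G\to GL(V)$ be split. Let $\Ocal$ be $\Zb$ or a ring $\ZZ_{p^d}$ that splits $T$, and let $A_\Ocal=\prod A_i$ be the decomposition into simple factors.
\begin{enumerate}
\item Given a decomposition of $V_\Ocal$ into subrepresentations, there are for each $i$ a summand $V_i$ and an equivariant map $\lambda_i:\End(V_i)\to\afr_i$ whose composite with $\gfr_\Ocal\to\End(V_i)$ is the natural map $\pr_i$. Moreover $\lambda_i(1)=0$.
\item The prime $p$ is good for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
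(1) For each summand $V'$, restrict $\lambda$ to $\End(V')$ and project to $\afr_i$. By Schur's lemma, the composite with $\gfr_\Ocal\to\End(V')$ is a multiple of $\pr_i$. Evaluating on a root vector shows that the multiplier is in $\Ocal$. The multipliers add up to $1$, so one of them is a unit, and we divide by it. Finally $\lambda_i(1)=0$, because $\afr_i$ has no invariants.

(2) Apply (1) to the decomposition under the center of $G$, which is diagonalizable over $\Ocal$. We get a homomorphism $A_i\to PGL(V_i)$, and $\lambda_i$ is a left inverse of its differential. Suppose that $p$ divides the coefficient of a simple root $\alpha$ in the highest root $\theta$ of $A_i$. Lift the fundamental coweight $\omega$ of $\alpha$ to a cocharacter $\tilde\omega$ of $GL(V_i)$. For $0\leq j<p$, let $\pi_j$ be the projector onto the weights of $\tilde\omega$ congruent to $j$ modulo $p$. It commutes with $T$, with $X_\theta$, and with $X_\beta$ for the simple roots $\beta\neq\alpha$ of $A_i$. These roots span the rational character space of $A_i$, so $\lambda_i(\pi_j)=0$. But $d\tilde\omega(1)\equiv\sum j\pi_j \pmod p$. Hence $d\omega(1)=\lambda_i(d\tilde\omega(1))\in p\afr_i$. This is false, since $\omega$ belongs to a basis of the cocharacter lattice.
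\end{proof}

By a \emph{torus extension} we mean a surjection of reductive groups whose kernel is a central torus.

\begin{lemma}\label{lem-cover}
Let $A$ be an adjoint group for which $p$ is good. There are a torus extension $\tilde A\to A$ and a representation $\tilde A\to GL(V)$ whose differential has an equivariant left inverse.
\end{lemma}

\begin{proof}
Write $A$ as a product of Weil restrictions of absolutely simple groups. To obtain $\tilde A$, replace each $PGL_n$ by $GL_n$ and each $PU_n$ by $U_n$. Over some $\Ocal=\ZZ_{p^d}$, the group $\tilde A$ is a product of groups $GL_n$ and of split adjoint simple groups not of type $A$. Each factor has a representation whose trace form is perfect on its Lie algebra:
\begin{itemize}
\item For $GL_n$, take the standard representation.
\item For exceptional groups, take the adjoint representation; the Killing form is perfect at good primes \cite[I.4.8]{SS}.
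\item For $\mathfrak{so}_n$ and $\mathfrak{sp}_n$, the prime $p$ is odd and the standard trace form is perfect. The symmetric and exterior squares are representations of the adjoint group. They multiply that form by $n+2$ and $n-2$, and one of these numbers is prime to $p$.
\end{itemize}
Let $V'$ be the direct sum of these representations, and let $V$ be $V'$ viewed over $\ZZ_p$. Then $V'$ is a direct summand of $V_\Ocal$. Orthogonal projection on $\End(V')$ gives a left inverse over $\Ocal$, so there is one over $\ZZ_p$.
\end{proof}

\subsection{Rigid morphisms and slices}
Let $R$ be a local Artinian $k$-algebra with residue field $k$. Fix $\mu$ and $m$, and put $\hat E_G(R)=\Ker(E_G(R)\to E_G(k))$. Let $x'\in G(\WW_m(R))$ have reduction $x\in G(\WW_m)$. Call $x'$ \emph{trivial} if $x'\in\hat E_G(R)\cdot x$.

\begin{definition}
A homomorphism $f:G\to H$ is \underline{rigid} if, for all $\mu,m,R$, a point $x'$ is trivial whenever $f(x')$ is trivial.
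\end{definition}

A composite of rigid homomorphisms is rigid. If $g\circ f$ is rigid, then $f$ is rigid. We use these two facts without mention.

\begin{lemma}\label{lem-rigidclean}
If $f$ is rigid, then $\tilde f_m$ is clean for all $\mu$ and $m$.
\end{lemma}

\begin{proof}
Let $O$ and $O'$ be the orbits of $x\in G(\WW_m)$ and of $f(x)$. Let $Y$ be the scheme-theoretic preimage of $O'$. The orbit map $E_H\to O'$ is flat. So the local ring $(D,\mathfrak n)$ of $E_H\times_{O'}Y$ at $(1,x)$ is faithfully flat over $\Ocal_{Y,x}$. Over $R=D/\mathfrak n^N$, the tautological point $x'$ of $Y$ has trivial image. Hence $x'$ is trivial, and lies in $O(R)$. The ideal of $O$ in $\Ocal_{Y,x}$ therefore maps into $\bigcap_N\mathfrak n^N=0$, and so it is zero.
\end{proof}

\begin{lemma}\label{lem-central}\
\begin{enumerate}
\item A torus extension $f:G\to H$ is rigid. For such an $f$, if $g\circ f$ is rigid then $g$ is rigid.
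\item The map $G\to A$ is rigid.
\end{enumerate}
\end{lemma}

\begin{proof}
A high power of the Frobenius of $R$ factors through $k$. So if $c$ is a $\WW_m(R)$-point of a $\ZZ_p$-torus with reduction $1$, then $F^N(c)=1$ for large $N$.

(1) By \eqref{eq-cell} and smoothness, $\hat E_G(R)\to\hat E_H(R)$ is onto. If $f(x')$ is trivial, we may thus assume $x'=cx$, with $c$ in the kernel and of reduction $1$. The finite product $e=cF(c)F^2(c)\cdots$ lies in $\hat E_G(R)$, and $e\cdot x=eF(e)^{-1}x=x'$. The second assertion holds because cocharacters and $\WW_m(R)$-points of $H$ lift to $G$.

(2) Let $C$ be the center of $G$, and let $G'$ be the quotient of $G\times T$ by the antidiagonal copy of $C$. Then $G'\to A$ is a torus extension, so it suffices to treat the embedding $G\to G'$. Its cokernel is the torus $T/C$. Suppose $e\in\hat E_{G'}(R)$ carries $x$ to a point $x'$ of $G$. The image $c$ of $e$ in $(T/C)(\WW_m(R))$ satisfies $c=F(c)$. So $c=1$ and $e\in\hat E_G(R)$.
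\end{proof}

A \emph{slice} for $f:G\to H$ is a closed subscheme $\Sigma\subset H$ that contains the unit section, is stable under conjugation by $G$, and makes $G\times\Sigma\to H$, $(g,s)\mapsto f(g)s$, \'etale along the unit section. The Weil restriction of a slice over $\ZZ_{p^d}$ is a slice.

\begin{lemma}\label{lem-slice}
A homomorphism that has a slice is rigid.
\end{lemma}

\begin{proof}
Let $f(x')=e\cdot f(x)$ with $e\in\hat E_H(R)$. The kernel of $S(R)\to S(k)$ is a nilpotent graded ideal. The map $G\times\Sigma\to H$ identifies the infinitesimal neighborhoods of the unit sections, and respects their gradings. Hence $e=f(e_1)e_2$, with $e_1\in\hat E_G(R)$ and with $e_2\in\Sigma(S(R))$ of reduction $1$. The equation $f(x')\sigma(e)=\tau(e)f(x)$ becomes
$$f\big(x'\sigma(e_1)x^{-1}\big)\cdot\big(f(x)\sigma(e_2)f(x)^{-1}\big)=f(\tau(e_1))\cdot\tau(e_2).$$
As $\Sigma$ is defined over $\ZZ_p$ and stable under conjugation, each side is the image of a $\WW_m(R)$-point of $G\times\Sigma$. Both points reduce to $(1,1)$ over $\WW_m$. By \'etaleness they are equal. So $x'\sigma(e_1)x^{-1}=\tau(e_1)$, which says $x'=e_1\cdot x$.
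\end{proof}

\begin{lemma}\label{lem-res}
If $A$ is adjoint and $p$ is good for $A$, then $A\to A_d$ is rigid.
\end{lemma}

\begin{proof}
Take $\tilde A$ and $V$ from Lemma~\ref{lem-cover}. Let $V''=V\otimes\ZZ_{p^d}$, viewed over $\ZZ_p$; as a representation of $\tilde A$ it is $V^{\oplus d}$. So the differential of $\tilde A\to GL(V'')$ has an equivariant left inverse $\lambda$, and $\{g:\lambda(g-1)=0\}$ is a slice. This representation factors through $\tilde A_d$, so $\tilde A\to\tilde A_d$ is rigid. By Lemma~\ref{lem-central}(1), so are $\tilde A\to A_d$ and $A\to A_d$.
\end{proof}

\subsection{The discrete fiber theorem at all levels}

\begin{theorem}\label{th-suff}
Let $f:G\to H$ be split, with $p$ good for $H$. Then $\Disp_m^{G_d,\mu}\to\Disp_m^{H_d,f_d\circ\mu}$ is clean for all $d,\mu,m$.
\end{theorem}

\begin{proof}
The hypotheses pass to $f_d$. By Lemma~\ref{lem-rigidclean}, it suffices to show that $f$ is rigid.

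\emph{Step 1: $H=GL(V)$.} Choose $\Ocal=\ZZ_{p^n}$ splitting $T$, and write $\Res$ for $\Res_{\Ocal/\ZZ_p}$. Decompose $V_\Ocal=\bigoplus V_\chi$ under the center of $G$, and take $V_i$ and $\lambda_i$ from Lemma~\ref{lem-summand}. Put $H'=\prod_iPGL(V_i)$. We have a homomorphism $A_\Ocal\to H'$, and $\bigoplus\lambda_i$ is a left inverse of its differential. Consider the subscheme of $H'$ defined by the homogeneous linear equations $\lambda_i(g_i)=0$. It is smooth, contains $1$, and is stable under $A_\Ocal$. Its tangent space at $1$ is a complement of $\afr_\Ocal$. So it is a slice.

The prime $p$ is good for $A$ by Lemma~\ref{lem-summand}(2). By Lemmas~\ref{lem-central}, \ref{lem-res} and \ref{lem-slice}, the composite
$$G\longrightarrow A\longrightarrow \Res A_\Ocal\longrightarrow\Res H'$$
is rigid. It factors through $\Res H''$, where $H''=\prod_\chi GL(V_\chi)$. Hence $G\to\Res H''$ is rigid. The matrices whose diagonal blocks are identities form a slice for $H''\subset GL(V_\Ocal)$. So $G\to\Res GL(V_\Ocal)$ is rigid. This map factors through $f$, which is therefore rigid.

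\emph{Step 2: general $H$.} The splitting $\lambda$ kills the center of $\hfr_\QQ$, so it factors through $(\Lie H^{\rm ad})_\QQ$. Over $\Zb$, the map $\hfr\to\Lie H^{\rm ad}$ is bijective on the non-zero weight spaces of $T$. By Lemma~\ref{lem-integral}, $G\to H^{\rm ad}$ is split.

Let $\tilde H\to H^{\rm ad}$ and $V$ be given by Lemma~\ref{lem-cover}. Then $\tilde G=G\times_{H^{\rm ad}}\tilde H$ is a torus extension of $G$. The representation $\tilde G\to GL(V)$ is split by the composite $\End(V)\to\Lie\tilde H\to\Lie H^{\rm ad}\to\afr$. By Step 1 it is rigid, so $\tilde G\to\tilde H$ is rigid. By Lemma~\ref{lem-central}(1), so are $\tilde G\to H^{\rm ad}$ and $G\to H^{\rm ad}$. Hence $f$ is rigid.
\end{proof}

\section{Infinite fibers}
In this section $p$ is arbitrary, and all Lie algebras are taken over $\Zb$.

\subsection{A regular nilpotent functional}
Grade $\gfr$ and $\afr$ by the height of roots. Let $\xi$ be the linear form, on $\gfr$ or on $\afr$, that vanishes outside degree $-1$ and has $\xi(X_{-\alpha})=1$ for all simple $\alpha$. The Killing form identifies $\xi$ with a regular nilpotent element of $\afr_\QQ$.

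We use these results of Kostant \cite{Ko}, in characteristic zero. The stabilizer of $\xi$ in $A$ is a connected subgroup of the unipotent radical of the Borel subgroup. The nilpotent cone $\mathcal N\subset\afr_\QQ^*$ is normal, and the orbit of $\xi$ is open in it, with complement of codimension at least two. We regard the stabilizer as a subgroup of $R_uB$, and write $Z$ for its group of $\Qb$-points.

\begin{proposition}\label{prop-X}
If $f:G\to H$ is not split, there is $X\in\gfr_\QQ$ of degree $-1$ such that
$$\xi(X)\notin\Zb\qquad\text{and}\qquad df(X)\in\sum_{z\in Z}\Ad(z)\hfr.$$
\end{proposition}

\begin{proof}
Let $V\subset\hfr$ be the sum of the weight spaces of $T$ whose weights lie in the root lattice. It is a representation of $A$, is graded by height, and contains $df(\gfr)$. Let $N=(\Lie Z)\cdot V_\QQ$, a graded subspace.

We claim that $V+N\subset\sum_zzV$. Let $D\in\Lie Z$, $y\in V$ and $s\in\Qb$. For every unit $c\in\Zb$, the sum contains $\sum_j(cs)^jD^jy/j!$. Take enough units with distinct residues and invert a Vandermonde matrix. This shows that the sum contains $sDy$, which proves the claim.

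Let $\bar V$ be the image of $V$ in $V_\QQ/N$; it is a graded lattice. Let $\iota:(\gfr_\QQ)_{-1}\to(\bar V_\QQ)_{-1}$ be induced by $df$. Suppose that there is no $X$ as in the statement. Then $\xi$ is integral on $\iota^{-1}(\bar V)$. So it kills $\Ker\iota$ and defines an integral form on $\bar V\cap\mathrm{Im}\,\iota$, which is a direct summand of $\bar V_{-1}$. Extend this form to $\bar V_{-1}$, and by zero to the other degrees. We obtain a $Z$-invariant form $\tilde\xi:V\to\Zb$, supported in degree $-1$, with $\tilde\xi\circ df=\xi$.

By Kostant's results, $a\xi\mapsto a\tilde\xi$ extends to an equivariant morphism $\mathcal N\to V_\QQ^*$. The cocharacter defining the grading scales $\xi$ and $\tilde\xi$ by the same factor, so this morphism is homogeneous of degree one. It is thus the restriction of a linear map $\afr_\QQ^*\to V_\QQ^*$. That map is equivariant, since $\mathcal N$ spans $\afr^*_\QQ$. Its transpose $\lambda:V_\QQ\to\afr_\QQ$ satisfies $\xi\circ\lambda=\tilde\xi$.

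The image of $\lambda\circ df-\pr$ is a subrepresentation contained in $\Ker\xi$, hence is zero. For $\alpha$ simple and $y\in V_{-\alpha}$, we have $\lambda(y)=\tilde\xi(y)X_{-\alpha}$. So $\lambda$ is integral by Lemma~\ref{lem-integral}. As $V$ is a $G$-equivariant direct summand of $\hfr$, the map $f$ is split.
\end{proof}

\subsection{Dominant paths}
A \emph{dominant path} is a sequence $\eta_1,\dots,\eta_s$ in $X_*(T)$ whose partial sums $y_i=\eta_1+\dots+\eta_i$ are dominant, with $y_s$ regular. We put $y_0=0$. One regular dominant cocharacter is an example; longer paths will be needed in \S\ref{sec-min}.

\begin{lemma}\label{lem-tail}
Let $\eta_1,\dots,\eta_s$ be a dominant path. Let $\kappa_1,\dots,\kappa_{2sm}$ be the sequence $\eta_1,\dots,\eta_s,-\eta_s,\dots,-\eta_1$ with each term repeated $m$ times in a row. If $(b_{j-1},b_j)\in\Rcal(\kappa_j)$ for all $j$, then $b_0$ and $b_{2sm}$ lie in $B(\WW_m)$ and have the same image in $T(\WW_m)$.
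\end{lemma}

\begin{proof}
For parabolics $P,Q$ with a common Levi subgroup $L\supset T$, let $\Rcal(P,Q)$ be the set of pairs in $P(\WW_m)\times Q(\WW_m)$ with the same image in $L$. By \eqref{eq-rel} and the uniqueness of coordinates in the big cell, the $m$-fold composite of the relation $\Rcal(\nu)$ is contained in $\Rcal(P(\nu),P(-\nu))$.

Let $(a,b)\in\Rcal(P,Q)$ and $(b,c)\in\Rcal(P',Q')$, with Levi subgroups $L$ and $L'$. The projections $Q\to L$ and $P'\to L'$ are limits of conjugation by cocharacters of $T$. So they preserve $Q\cap P'$ and commute on it. It follows that
$$(a,c)\in\Rcal\big((L\cap P')R_uP,\ (L'\cap Q)R_uQ'\big),$$
with common Levi subgroup $L\cap L'$. By induction, $(b_0,b_{2sm})\in\Rcal(P,Q)$ for the following $P$ and $Q$. A root $\alpha$ belongs to $R_uP$ if the first non-zero $\langle\alpha,\kappa_j\rangle$ is positive, and to $R_uQ$ if the last one is negative. For a dominant path, both conditions say that $\alpha$ is positive.
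\end{proof}

We also need a linear description of congruence subgroups. Let $K_i=\Ker(G(\Zb)\to G(\WW_i))$ and $n=\lceil m/2\rceil$. Since $2n\geq m$, there is a canonical isomorphism of groups
$$\exp:p^n\gfr/p^m\gfr\xrightarrow{\ \sim\ }K_n/K_m\subset G(\WW_m).$$
It is functorial in $G$ and equivariant for conjugation; in a faithful representation it is $Y\mapsto1+Y$. It has two further properties.
\begin{enumerate}
\item[(E1)] If $Y$ and $\Ad(p^\nu)Y$ lie in $p^n\gfr$, then $(\exp Y,\exp\Ad(p^\nu)Y)\in\Rcal(\nu)$.
\item[(E2)] Fix $c\in G(\Qb)$. For $m$ large, $c^{-1}K_mc\subset K_n$, and its image in $G(\WW_m)$ lies in $\exp(p^m\Ad(c^{-1})\gfr)$.
\end{enumerate}
For (E1), decompose $Y$ into weight components and use \eqref{eq-rel}. For (E2), write an element of $K_m$ in a faithful representation as $1+p^mY+p^{2m}Y'$, with $Y\in\gfr$ and $Y'$ an integral matrix.

\subsection{Construction of an infinite fiber}

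\begin{theorem}\label{th-nec}
Suppose that $f:G\to H$ is not split, and let $\eta_1,\dots,\eta_s$ be a dominant path. For every sufficiently large $m$, there are $d\geq1$ and a cocharacter $\mu$ of $G_d$ such that infinitely many strata of $\Disp_m^{G_d,\mu}$ map to one stratum of $\Disp_m^{H_d,f_d\circ\mu}$. The components of $\mu$ are Galois conjugates of the $\pm\eta_i$.
\end{theorem}

\begin{proof}
Take $X$ from Prop.~\ref{prop-X}, and a finite non-empty set $Z_0\subset Z$ with $df(X)\in\sum_{z\in Z_0}\Ad(z)\hfr$.

\emph{Step 1: a closed path.} Repeating the dominant path several times, we may assume that $p^{y_s}zp^{-y_s}\in G(\Zb)$ for all $z\in Z_0$. For each $z\in Z_0$, consider the following sequence in $G(\Qb)$, which begins and ends at $1$:
$$p^{y_0},\dots,p^{y_s},\quad p^{y_{s-1}}z^{-1},\dots,p^{y_0}z^{-1},\quad p^{y_1}z^{-1},\dots,p^{y_s}z^{-1},\quad p^{y_{s-1}},\dots,p^{y_0}.$$
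Join these sequences end to end to get $1=c_0,c_1,\dots,c_r=1$. Then
$$c_j=p^{\nu_j}x_jc_{j-1},\qquad \nu_j\in\{\pm\eta_i\},\quad x_j\in G(\Zb),$$
where $x_j$ is $1$ or $p^{y_s}z^{\pm1}p^{-y_s}$. Every $c_j^{-1}$ has the form $zp^{-y}$ with $z\in Z$ and $y$ dominant. Hence
\begin{equation}\label{eq-xi}
\xi(\Ad(c_j^{-1})\gfr)\subset\Zb\qquad\text{for all }j.
\end{equation}
Every element of $Z_0$ is some $c_j^{-1}$. So we can write
$$df(X)=Y_0+\dots+Y_r,\qquad Y_j\in\Ad(c_j^{-1})\hfr.$$

None of these data depends on $m$. Take $m$ so large that (E2) holds for all $c_j$, that $p^{m-n}X\in\gfr$, and that $p^{m-n}\Ad(c_i)Y_j\in\hfr$ for all $i,j$. Put $d=r+2sm$. For $1\leq j\leq2sm$ put $\nu_{r+j}=\kappa_j$, as in Lemma~\ref{lem-tail}, and $x_{r+j}=1$. Let $\mu$ be given by Lemma~\ref{lem-chain}. For $t\in k$, with Teichm\"uller lift $[t]$, define
$$\gamma_t=\exp(p^m[t]X),\qquad x(t)=(x_1\gamma_t,x_2,\dots,x_d)\in G(\WW_m)^d.$$

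\emph{Step 2: the points $f(x(t))$ lie in one stratum.} We solve \eqref{eq-chain} in $H$ for the pair $x(0),x(t)$, and omit $f$ from the notation. Put $D_j=p^m[t](Y_j+\dots+Y_r)$. For $1\leq j\leq r$ set
$$a_j=\exp\big(\Ad(x_jc_{j-1})D_j\big),\qquad a_j'=\exp\big(\Ad(c_j)D_j\big),$$
and set $a_j=a'_j=1$ for $j>r$. By (E1), $(a_j,a_j')\in\Rcal(\nu_j)$. Since $\Ad(c_{j-1})(D_{j-1}-D_j)\in p^m\hfr$, we have
$$a_j=x_j\exp\big(\Ad(c_{j-1})D_{j-1}\big)x_j^{-1}\qquad(1\leq j\leq r).$$
For $j\geq2$ this is $x_ja'_{j-1}x_j^{-1}$. For $j=1$ it is $x_1\gamma_tx_1^{-1}$, as required, because $a'_0=1$. Finally $a'_r=1$, since $\Ad(c_r)D_r\in p^m\hfr$. So \eqref{eq-chain} holds for all $j$.

\emph{Step 3: for $G$, each stratum contains finitely many $x(t)$.} Suppose that $(a_j,a_j')$ solve \eqref{eq-chain} in $G$ for the pair $x(t),x(t')$. Put $a=a_0'=F^d(a_d')$. By Lemma~\ref{lem-tail}, $a_r'$ and $a'_d$ lie in $B(\WW_m)$ and have the same image $q_0\in T(\WW_m)$. So $a\in B(\WW_m)$, with image $q=F^d(q_0)$.

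For $j\leq r$, lift $(a_j,a'_j)$ to $(\tilde a_j,\tilde a_j')\in G(\Zb)^2$ with $\tilde a'_j=p^{\nu_j}\tilde a_jp^{-\nu_j}$. Put
$$g_j=c_j^{-1}\tilde a_j'c_j=c_{j-1}^{-1}x_j^{-1}\tilde a_jx_jc_{j-1}.$$
By \eqref{eq-chain}, $g_1$ lifts $\gamma_{t'}a\gamma_t^{-1}$, and $g_jg_{j-1}^{-1}\in c_{j-1}^{-1}K_mc_{j-1}$ for $2\leq j\leq r$. Also $g_r=\tilde a'_r$. By (E2), there is $Y\in\sum_j\Ad(c_j^{-1})\gfr$ with $a_r'=\exp(p^mY)\gamma_{t'}a\gamma_t^{-1}$. That is,
\begin{equation}\label{eq-hol}
a_r'a^{-1}=\exp\Big(p^m\big(Y+[t']X-[t]\Ad(a)X\big)\Big).
\end{equation}
Here $\Ad(a)X$ is well defined modulo $\gfr$.

We draw two conclusions. First, $a_r'\equiv a\pmod{p^n}$. So the class of $q$ modulo $p^n$ is fixed by $F^d$, and lies in the finite group $T(\ZZ_{p^d}/p^n)$. Second, the left side of \eqref{eq-hol} lies in $B(\WW_m)$, so
$$Y+[t']X-[t]\Ad(a)X\in\bfr_\QQ+\gfr.$$
As $X$ has degree $-1$, we may replace $\Ad(a)X$ by $\Ad(q)X$ here. Applying $\xi$ and using \eqref{eq-xi}, we get
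$$[t']\,\xi(X)\equiv[t]\,\xi(\Ad(q)X)\pmod{\Zb}.$$
Since $p^nX\in\gfr$, the right side depends only on $t$ and on $q$ modulo $p^n$. Since $\xi(X)\notin\Zb$, the left side determines $t'$. So each $t$ allows finitely many $t'$. As $k$ is infinite, the $x(t)$ meet infinitely many strata.
\end{proof}

Ths.~\ref{th-suff} and \ref{th-nec} together prove Th.~\ref{thi-main}.

\subsection{Counter-examples at each level $m\geq2$}
In small cases, neither a large level nor a Weil restriction is needed. Assume that $T$ is a split torus. Let $\nu$ be regular dominant with $w_0\nu=-\nu$, where $w_0$ is the longest Weyl element. Let $m\geq2$ and $\mu=-m\nu$. For $Y\in\gfr_k$, put $x(Y)=\exp(p^{m-1}Y)\dot w_0\in G(\WW_m)$.

\begin{lemma}\label{lem-two}\
\begin{enumerate}
\item If $df(Y)$ and $df(Y')$ are conjugate under $U(f\circ\nu)(k)$, then $f(x(Y))$ and $f(x(Y'))$ lie in the same stratum.
\item If $x(Y)$ and $x(Y')$ lie in the same stratum, then $Y'\equiv\Ad(b)Y\pmod{\bfr_k}$ for some $b\in B(k)$ whose image in $T$ lies in the finite group $T(k)^{w_0F}$.
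\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq-rel}, $\Rcal(m\nu)=\Rcal(P(\nu),P(-\nu))$, in $G$ and in $H$. Put $b=\dot w_0F(a')\dot w_0^{-1}$. The two points lie in the same stratum if and only if
$$a=\exp(p^{m-1}Y')\,b\,\exp(-p^{m-1}Y)$$
for some $(a,a')\in\Rcal(m\nu)$. For (1), take $a=b$ to be a lift of the conjugating element to $U(f\circ\nu)(\WW_m)$. In (2), $a$ and $b$ lie in $B$ and agree modulo $p$. This gives the condition on the image in $T$. The congruence holds because $ab^{-1}=\exp(p^{m-1}(Y'-\Ad(b)Y))$ lies in $B$.
\end{proof}

\begin{example}\label{ex-tensor}
Let $f:SL_p\times SL_2\to GL_{2p}$ be the tensor product. Identify $k^p$ with $k[y]/(y^p)$. Let $\nu$ have weight $4i-2(p-1)$ on $y^i$, and weights $\pm1$ on $k^2$. Let $N\in\mathfrak{sl}_2$ be non-zero of weight $-2$. Let $D=-d/dy$, so that $[y,D]=1$. Put $Y_t=(D,tN)$. The operator $y\otimes N$ has positive weight, and $N^2=0$. Hence
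$$\Ad(1+t\,y\otimes N)(D\otimes1)=D\otimes1+1\otimes tN=df(Y_t).$$
So all the $x(Y_t)$ map to one stratum. As $Y_t$ has degree $-1$, the group $B$ acts on it modulo $\bfr_k$ through $T$. By Lemma~\ref{lem-two}(2), the $x(Y_t)$ meet infinitely many strata.
\end{example}

\begin{example}\label{ex-bad}
Let $p=2$, and let $H=Sp_6$ with symplectic basis $e_i,e_i^*$ $(i=1,2,3)$. Let $G=Sp_4\times Sp_2$, the second factor acting on $\langle e_2,e_2^*\rangle$. The embedding is split by the projection onto the diagonal blocks. Let $\nu$ have weights $3,2,1$ on $e_1,e_2,e_3$.

An element $Y\in\hfr_k$ defines the symmetric form $\langle Yv,w\rangle$ on the span of the $e_i$, and this form is zero for $Y\in\bfr_k$. Let $Y_t\in\gfr_k$ be the element that kills the $e_i^*$, maps the $e_i$ into the span of the $e_i^*$, and has the form
$$\beta_t=\begin{pmatrix}0&0&1\\0&1&0\\1&0&t\end{pmatrix}.$$
The substitution $e_1\mapsto e_1$, $e_2\mapsto e_2+se_1$, $e_3\mapsto e_3+se_2$ turns $\beta_0$ into $\beta_{s^2}$. It defines an element of $GL_3\subset Sp_6$ that lies in $U(f\circ\nu)$. So all the $x(Y_t)$ map to one stratum. On the other hand, $b\in B(k)$ sends $e_3$ to some $ce_3+se_1$, and $\beta_t(be_3,be_3)=c^2t$. In Lemma~\ref{lem-two}(2), $c$ ranges over a finite set. So the $x(Y_t)$ meet infinitely many strata.
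\end{example}

\section{Minuscule representations and Shimura varieties}\label{sec-min}

\subsection{The exceptional primes}
Call $r:G\to GL(V)$ \emph{minuscule} if $|\langle\chi,\alpha^\vee\rangle|\leq1$ for all weights $\chi$ of $V$ and all roots $\alpha$. Each coset of the root lattice contains just one Weyl orbit of such weights. Hence each eigenspace of the center in $V_{\Zb}$ is the tensor product of a Weyl module with its highest weight space. So $V_{\Zb}$ is a direct sum of lattices in irreducible representations, which we call its \emph{constituents}. Let $A_i$ be a simple factor of $A_{\Zb}$, with highest root $\theta$. The Dynkin index of a constituent $V'$ on $A_i$ is $\ind_i(V')=\tr(X_\theta X_{-\theta}\mid V')$.

\begin{theorem}\label{th-minuscule}
A minuscule representation is split if and only if $p$ is good for $G$ and, for each $i$, there is a constituent $V_i$ with $p\nmid\ind_i(V_i)$.
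\end{theorem}

\begin{proof}
Let $V'$ be a constituent on which the $i$th factor acts non-trivially. Orthogonal projection for the trace form gives an equivariant map $\lambda':\End(V')_\QQ\to(\afr_i)_\QQ$ that induces $\pr_i$ on $\gfr$. If $Y$ has as its weight a root $\alpha$ of $A_i$, then
$$\lambda'(Y)=\frac{\tr(YX_{-\alpha})}{\tr(X_\alpha X_{-\alpha})}\,X_\alpha.$$
The denominator is $\ind_i(V')\,|\theta|^2/|\alpha|^2$. Under the stated conditions it is a unit for $V'=V_i$. By Lemma~\ref{lem-integral}, these maps are then integral, and together they split $r$.

Conversely, let $r$ be split. By Lemma~\ref{lem-summand}, $p$ is good, and there is an integral map $\lambda_i$ on $\End(V')$ for some constituent $V'$. The tensor product of an irreducible representation with a minuscule irreducible one is multiplicity free. So $(\afr_i)_\QQ$ occurs only once in $\End(V')_\QQ$, and $\lambda_i=\lambda'$. As $H_\theta$ has the eigenvalue $1$ on $V'$, the operator $X_{-\theta}$ is non-zero modulo $p$. Hence $\tr(YX_{-\theta})$ is a unit for some $Y\in\End(V')$ of weight $\theta$. Therefore $\ind_i(V')$ is a unit.
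\end{proof}

For example, the exceptional primes for the representation $\Lambda^j$ of $GL_n$ $(0<j<n)$ are the divisors of $\binom{n-2}{j-1}$. For $GL_a\times GL_b\to GL_{ab}$ with $a,b\geq2$, they are the divisors of $ab$. For $GSp_{2g}\to GL_{2g}$ with $g\geq2$, the only one is $2$.

\begin{corollary}\label{cor-h}
Let $h\geq2$. Consider minuscule representations $r:G\to GL(V)$ with central kernel, where all simple factors of $G$ have Coxeter number at most $h$.
\begin{enumerate}
\item If $p>h$, every such $r$ is split. Hence $\tilde r_m$ is clean for all $\mu$ and $m$.
\item If $p\leq h$, then for all large $m$ there are such an $r$ and a cocharacter $\mu$, with weights $0,1$ on $V$, for which $\tilde r_m$ has an infinite fiber.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) A prime $p>h$ is good. Each factor acts non-trivially on some constituent. That constituent is a tensor product $\bigotimes V'_j$ of trivial or minuscule representations of the simple factors, and its index on the $i$th factor is $\ind(V'_i)\prod_{j\neq i}\dim V'_j$. The pairs (dimension, index) that occur are:
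\begin{itemize}
\item $\big(\binom nj,\binom{n-2}{j-1}\big)$ in type $A_{n-1}$;
\item $(2n,1)$ in type $C_n$ and $(2n,2)$ in type $D_n$;
\item powers of $2$ for spin representations;
\item $(27,6)$ in type $E_6$ and $(56,12)$ in type $E_7$.
\end{itemize}
No prime factor of these numbers exceeds the Coxeter number. Now apply Th.~\ref{th-minuscule}.

(2) Let $G=GL_p\times GL_2$ act on the tensor product $V$. By Th.~\ref{th-minuscule}, this representation is not split. Choose a sequence of standard basis cocharacters of the two factors whose sum is regular. The values of a root on two consecutive partial sums are integers that differ by at most $1$. So the two sums lie in a common closed chamber. Replace each partial sum by its dominant conjugate. We obtain a dominant path whose terms are still standard basis cocharacters.

Th.~\ref{th-nec} gives $d$ and $\mu$ such that each component of $\mu$ has weights $\{0,1\}$ or $\{-1,0\}$ on $V$. Multiplying components by scalar cocharacters changes neither stack. So we may assume that the weights are $0,1$. The representation of $G_d$ on the $\ZZ_p$-module $V\otimes\ZZ_{p^d}$ factors through $GL(V)_d$, and so has an infinite fiber.
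\end{proof}

\subsection{Shimura varieties of Hodge type}
Let $p>2$. Let $S_K$ be the special fiber, over $k$, of the integral canonical model of a Shimura variety of Hodge type with hyperspecial level at $p$. Let $r:G\to GL(V)$ be the closed embedding of reductive $\ZZ_p$-groups given by a symplectic embedding. It is minuscule \cite[\S\S1.3, 2.3]{De}.

There are smooth morphisms $\zeta_m:S_K\to\Disp_m^{G,\mu}$, where $\mu$ is the Hodge cocharacter with the appropriate sign. For $m=1$ this is due to Zhang \cite{Zh}. In general, one composes the formally \'etale map of Imai--Kato--Youcis \cite{IKY} with the truncation to the stack $\mathrm{BT}_m^{G,\mu}$ of \cite{GM}, whose special fiber is a gerbe over $\Disp_m^{G,\mu}$ \cite{La2}. The \emph{level $m$ strata} of $S_K$ are the preimages of strata under $\zeta_m$. They are smooth, and for $m=1$ they are the Ekedahl--Oort strata. The composite $\tilde r_m\circ\zeta_m$ records the truncated display without its $G$-structure.

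\begin{corollary}\label{cor-shimura}
Assume that $m=1$ or that $r$ is split. Then the scheme-theoretic preimage of any stratum under $\tilde r_m\circ\zeta_m$ is smooth, and is the disjoint union of finitely many level $m$ strata of $S_K$. The representation $r$ is split if $p$ exceeds the Coxeter numbers of the simple factors of $G$. It is split for every $p>2$ in the case of PEL embeddings, and of spin embeddings of GSpin Shimura varieties.
\end{corollary}

\begin{proof}
The morphism $\tilde r_m$ is clean by Th.~\ref{th-one} or Th.~\ref{th-suff}. The first assertion follows by base change along $\zeta_m$. The second is Cor.~\ref{cor-h}. In the PEL and GSpin cases, $G$ is of classical type and all non-zero indices of constituents are powers of $2$. So Th.~\ref{th-minuscule} applies.
\end{proof}

\end{document}
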